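\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\newcommand{\ep}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Even cycles and one-way subgraphs\\ in weakly quasi-random oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How unbalanced must an oriented graph be if it has no directed cycle of a given even length? Amini, Griffiths and Huc proved that an oriented graph with $n$ vertices, $e$ arcs and no directed four-cycle has vertex sets $A,B$ with $e(A,B)\ge e^2/32n^2$ and $e(B,A)\le e(A,B)/2$. They conjectured two extensions of this theorem.

We prove the first, with the optimal constant: one can have $e(A,B)>e^2/2n^2$ and $e(B,A)=0$. We prove the second, which concerns all even cycles, up to a factor $\log^2(n^2/e)$: if there is no directed $2k$-cycle, then some pair with $e(B,A)\le e(A,B)/2$ has
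\[
e(A,B)=\Omega_k\Big(\frac{e^{k/(k-1)}}{n^{2/(k-1)}\log^2(n^2/e)}\Big).
\]
The exponents are best possible for $k=2,3,5$. For the largest difference $e(A,B)-e(B,A)$ we obtain a bound with no logarithmic loss, which is tight for $k=2,3,5$. This answers a question of the same authors.
\end{abstract}

\section{Introduction}

A recurring theme in the theory of quasi-randomness is that a small subgraph can be avoided only at the price of an uneven distribution of edges between large sets. For dense structures this is well understood: see Chung, Graham and Wilson \cite{CGW} for graphs, Chung and Graham \cite{CG} for tournaments, and Griffiths \cite{Gri} for oriented graphs. Amini, Griffiths and Huc \cite{AGH} studied the question for oriented graphs of arbitrary density, with no assumption on the underlying graph. There the problem is to determine how the forced imbalance depends on the density.

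In what follows $D$ is an oriented graph with vertex set $V$, with $n$ vertices and $e=e(D)\ge1$ arcs, and $p=e/n^2$. Logarithms are to base $2$. A cycle is \emph{directed} if all its arcs point the same way around it (in \cite{AGH} these are called oriented cycles). Given $A,B\ssq V$, which may intersect, $e(A,B)$ counts the arcs with tail in $A$ and head in $B$. We consider three measures of imbalance from \cite{AGH}, the maxima being over all $A,B\ssq V$:
\begin{align*}
bias(D)&=\max\{e(A,B):\ e(B,A)\le e(A,B)/2\},\\
ow(D)&=\max\{e(A,B):\ e(B,A)=0\},\\
disc(D)&=\max\{e(A,B)-e(B,A)\}.
\end{align*}
Thus $ow(D)$ is the size of a largest \emph{one-way} subgraph, and $ow(D)\le bias(D)\le 2\,disc(D)$.

The main theorem of \cite{AGH} says that $bias(D)<e^2/32n^2$ forces a directed four-cycle. It is conjectured there \cite[Conjecture 7.3]{AGH} that, with some constant, the smaller parameter $ow(D)$ can be used instead. Our first result confirms this.

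\begin{theorem}\label{four}
If $ow(D)\le e^2/2n^2$, then $D$ has a directed four-cycle.
\end{theorem}

\begin{remark}\rm
The constant $1/2$ cannot be increased; see Proposition \ref{circ}.
\end{remark}

For longer cycles, Amini, Griffiths and Huc conjectured \cite[Conjectures 1.3 and 1.4]{AGH} that a directed $2k$-cycle is forced by
\begin{equation}\label{conj}
bias(D)<\ep\,\frac{e^{k/(k-1)}}{n^{2/(k-1)}}=\ep\,p^{k/(k-1)}n^2,
\end{equation}
where $\ep=\ep(k)>0$. For six-cycles they proved that $bias(D)<\ep p^2n^2$ suffices. For $k\ge4$ their counting theorem for dense graphs requires $bias(D)<\ep p^{2k}n^2$. We know of no later improvement. Our main result attains the conjectured exponent for every $k$.

\begin{theorem}\label{even}
For each $k\ge2$ there are $c,\ep>0$ with the following property. If
\[
bias(D)<\ep\,\frac{e^{k/(k-1)}}{n^{2/(k-1)}\log^2(n^2/e)},
\]
then $D$ contains at least $c(e/n)^{2k}$ copies of each orientation of the $2k$-cycle, and in particular of the directed one.
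\end{theorem}

\begin{remark}\rm
This falls short of \eqref{conj} by the factor $\log^2(1/p)$, which we have not been able to remove. Up to that factor the hypothesis is best possible for $k=2,3,5$; see Proposition \ref{polygon}. In particular the correct exponent of $p$ is $3/2$ for six-cycles and $5/4$ for ten-cycles.
\end{remark}

It is also asked in \cite[Section 7]{AGH} what the weakest upper bound on $disc(D)$ is that forces a directed four-cycle. The answer is $\Theta(e^{3/2}/n)$. For this parameter we lose no logarithm at any even length.

\begin{theorem}\label{disc}
For each $k\ge2$ there are $c,\ep>0$ with the following property. If
\[
disc(D)<\ep\,\frac{e^{(2k-1)/(2k-2)}}{n^{1/(k-1)}},
\]
then $D$ contains at least $c(e/n)^{2k}$ copies of each orientation of the $2k$-cycle.
\end{theorem}

\begin{remark}\rm
For $k=2,3,5$ only the value of $\ep$ in this hypothesis can be improved, again by Proposition \ref{polygon}.
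\end{remark}

One might hope for a common strengthening of Theorems \ref{four} and \ref{even}, with $ow(D)$ in place of $bias(D)$ in the latter. This is false for every $k\ge3$: for one-way subgraphs the correct exponent is $2$ at all even lengths.

\begin{theorem}\label{owlong}
Let $k\ge2$. If $ow(D)<e^2/6k^3n^2$, then $D$ has a directed $2k$-cycle.
\end{theorem}

\begin{remark}\rm
Proposition \ref{acyclic} gives acyclic oriented graphs with $p$ arbitrarily small and $ow(D)\le 8e^2/n^2$.
\end{remark}

Section \ref{foursec} contains the short proofs of Theorems \ref{four} and \ref{owlong}. In Section \ref{vecsec} we introduce a vector version of the bias, and reduce Theorems \ref{even} and \ref{disc} to a single statement about it. That statement is proved in Section \ref{evensec}. The examples are in Section \ref{exsec}, and Section \ref{concsec} discusses what remains open. Statement numbers in \cite{AGH} refer to the arXiv version.

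\section{Four-Cycles and One-Way Subgraphs}\label{foursec}

Let $\Gamma^+(x)$ and $\Gamma^-(x)$ be the out- and in-neighbourhoods of $x$, and let $d^\pm(x)$ be their sizes. Following \cite{AGH}, put
\[
d^{++}(x,y)=|\Gamma^+(x)\cap\Gamma^+(y)|,\qquad d^{+-}(x,y)=|\Gamma^+(x)\cap\Gamma^-(y)|.
\]
The first quantity is symmetric in $x$ and $y$, and the second counts directed paths of length two from $x$ to $y$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cherries}
\sum_{x,y\in V}d^{++}(x,y)=\sum_{z\in V}d^-(z)^2\ge \frac{e^2}{n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{four}]
Suppose that $D$ has no directed four-cycle. For $x\in V$ let $A_x=\{y:d^{+-}(x,y)=0\}$. No arc goes from $\Gamma^+(x)$ to $A_x$, so
\[
\sum_{y\in A_x}d^{++}(x,y)=e(A_x,\Gamma^+(x))\le ow(D).
\]
Since $D$ is oriented, $x\in A_x$, and every closed directed walk of length four is a cycle. Hence any two distinct vertices $x,y$ satisfy $y\in A_x$ or $x\in A_y$. Summing over $x$ and using \eqref{cherries}, we get
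\[
n\cdot ow(D)\ge\frac12\sum_{x,y}d^{++}(x,y)+\frac12\sum_x d^{++}(x,x)\ge\frac{e^2}{2n}+\frac e2 .
\]
Therefore $ow(D)>e^2/2n^2$.
\end{proof}

For longer cycles we need many paths of length two between the same ends. We obtain them by passing to a random subset, a device also used in \cite[Proposition 6.3]{AGH}.

\begin{proof}[Proof of Theorem \ref{owlong}]
Call an ordered pair $(x,y)$ \emph{poor} if $d^{+-}(x,y)<2k$. Every pair $(x,x)$ is poor. Fix $x$. Let $B$ contain each vertex of $\Gamma^+(x)$ independently with probability $1/2k$, and let $A$ be the set of vertices that receive no arc from $B$. Then $e(A,B)\le ow(D)$.

Suppose that $(x,y)$ is poor and $z\in\Gamma^+(x)\cap\Gamma^+(y)$. As $z\notin\Gamma^-(y)$, the events $z\in B$ and $y\in A$ are independent. Both occur with probability at least $\frac1{2k}(1-\frac1{2k})^{2k-1}\ge\frac1{6k}$. Taking expectations and summing over $x$ gives
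\[
\sum_{(x,y)\ \mathrm{poor}}d^{++}(x,y)\le 6kn\cdot ow(D)<\frac1{k^2}\sum_z d^-(z)^2 .
\]
So for some $z$, fewer than $d^-(z)^2/k^2$ of the pairs in $\Gamma^-(z)\times\Gamma^-(z)$ are poor. Choose $x_1,\dots,x_k\in\Gamma^-(z)$ uniformly and independently. With positive probability no pair $(x_i,x_j)$ with $i\ne j$ is poor, and then the $x_i$ are distinct. For each $i$ in turn, join $x_i$ to $x_{i+1}$ (indices modulo $k$) by a directed path of length two through a new vertex. This is possible because there are at least $2k$ candidates and at most $2k-1$ vertices to avoid.
\end{proof}

\section{A Vector Version of $bias(D)$}\label{vecsec}

Let $M$ be the adjacency matrix of $D$: we have $M_{uv}=1$ if $\vec{uv}$ is an arc and $M_{uv}=0$ otherwise. Put $W=M-2M^T$. For all $A,B\ssq V$,
\begin{equation}\label{rect}
\sum_{u\in A,\,v\in B}W_{uv}=e(A,B)-2e(B,A)\le bias(D).
\end{equation}
Indeed, either the middle expression is negative or $e(A,B)\le bias(D)$. We now replace the indicator functions of $A$ and $B$ by vectors.

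\begin{definition}\rm
The \emph{vector bias} of $D$ is
\[
vb(D)=\sup\sum_{u,v\in V}W_{uv}\langle f_u,g_v\rangle ,
\]
where the supremum is over all finite sets $I$ and all vectors $f_u,g_v\in\mathbb R^I$ with \emph{non-negative} coordinates and Euclidean norm at most $1$.
\end{definition}

Exchanging the $f$'s and the $g$'s shows that $W$ may be replaced by $W^T$ in this definition. The following theorem is proved in Section \ref{evensec}.

\begin{theorem}\label{vector}
For each $k\ge2$ there are $c,\ep_0>0$ such that, if $vb(D)\le\ep_0\,e\,p^{1/(2k-2)}$, then $D$ contains at least $c(e/n)^{2k}$ copies of each orientation of the $2k$-cycle.
\end{theorem}

To apply it we need upper bounds on $vb(D)$.

\begin{lemma}\label{round}
If $bias(D)\le b\le e$, then $vb(D)\le 8\sqrt{be}\,\log(2e/b)$.
\end{lemma}

\begin{lemma}\label{groth}
We have $vb(D)\le 8\,disc(D)$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{even} and \ref{disc}]
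The hypothesis of Theorem \ref{disc} reads $disc(D)<\ep\,e\,p^{1/(2k-2)}$. So that theorem follows from Lemma \ref{groth} and Theorem \ref{vector}, with $\ep=\ep_0/8$.

For Theorem \ref{even}, let $\ep\le1$, $L=\log(1/p)\ge1$ and $b=\ep\,e\,p^{1/(k-1)}/L^2$. Then $bias(D)<b\le e$, and
\[
\log(2e/b)=\log(2/\ep)+\frac{L}{k-1}+2\log L\le L\log(16/\ep).
\]
Lemma \ref{round} gives $vb(D)\le 8\sqrt\ep\,\log(16/\ep)\,e\,p^{1/(2k-2)}$. Hence Theorem \ref{vector} applies when $\ep$ is small enough.
\end{proof}

To prove Lemma \ref{round} we round the vectors to random sets, treating each dyadic range of the ratio of coordinates separately. The use of shared random points resembles the correlated rounding of Kleinberg and Tardos \cite{KT}. A dyadic decomposition causes a similar logarithmic loss in Bilu and Linial's converse to the expander mixing lemma \cite{BL}.

\begin{proof}[Proof of Lemma \ref{round}]
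Note that $b\ge1$, since $D$ has an arc. Fix vectors $f_u,g_v\in\mathbb R^I$ as in the definition. Give $I\times(0,\infty)^2$ the product of counting measure and Lebesgue measure, denoted by $|\cdot|$. Partition this space into the sets
\[
\Omega_j=\{(x,s,t):\ 2^j\le t/s<2^{j+1}\},\qquad j\in\mathbb Z.
\]
Define
\[
R^j_u=\{(x,s,t)\in\Omega_j: s\le f_u(x)\},\qquad S^j_v=\{(x,s,t)\in\Omega_j: t\le g_v(x)\},
\]
and put $a_j(u,v)=|R^j_u\cap S^j_v|$. Then $\sum_j a_j(u,v)=\langle f_u,g_v\rangle$. Our task is therefore to bound $\sum_j\sigma_j$, where $\sigma_j=\sum_{u,v}W_{uv}a_j(u,v)$.

Computing areas of triangles, we find
\begin{equation}\label{areas}
|R^j_u|=2^{j-1}\|f_u\|^2\le2^{j-1},\qquad |S^j_v|=2^{-j-2}\|g_v\|^2\le 2^{-j-2}.
\end{equation}
Thus $0\le a_j(u,v)\le2^{-|j|}$. The positive entries of $W$ add up to $e$, so
\begin{equation}\label{far}
\sigma_j\le 2^{-|j|}e .
\end{equation}

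For a second bound, fix $j$ and take a Poisson point process on $\Omega_j$ of intensity $\rho=\sqrt{b/e}$. Let $A$ be the set of $u$ such that $R^j_u$ contains a point of the process, and let $B$ be the set of $v$ such that $S^j_v$ contains one. Fix $u,v$ and write $a=a_j(u,v)$. We have $u\in A$ and $v\in B$ precisely when there is a point in $R^j_u\cap S^j_v$, or there are points in both of the disjoint sets $R^j_u\setminus S^j_v$ and $S^j_v\setminus R^j_u$. Consequently
\[
\rho a-\tfrac12\rho^2a^2\le 1-\exp(-\rho a)\le\mathbb P(u\in A,\,v\in B)\le\rho a+\rho^2|R^j_u||S^j_v| .
\]
By \eqref{areas} we have $a^2\le|R^j_u||S^j_v|\le1/8$, so this probability differs from $\rho a$ by at most $\rho^2/8$. Since $\sum_{u,v}|W_{uv}|=3e$, taking expectations in \eqref{rect} gives $\rho\sigma_j\le b+3e\rho^2/8$. Hence
\begin{equation}\label{near}
\sigma_j\le2\sqrt{be}.
\end{equation}

Let $J=\lceil\frac12\log(e/b)\rceil$. Using \eqref{near} for $|j|\le J$ and \eqref{far} for $|j|>J$, we obtain
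\[
\sum_j\sigma_j\le(4J+2)\sqrt{be}+2^{1-J}e\le(4J+4)\sqrt{be}\le8\sqrt{be}\,\log(2e/b).\qedhere
\]
\end{proof}

Lemma \ref{groth} is the standard comparison between the cut norm and its vector relaxation, as in Alon and Naor \cite{AN}.

\begin{proof}[Proof of Lemma \ref{groth}]
Let $S=M-M^T$. The inner products in the definition of $vb(D)$ are non-negative, so
\begin{equation}\label{skew}
\sum_{u,v}W_{uv}\langle f_u,g_v\rangle\le\sum_{u,v}S_{uv}\langle f_u,g_v\rangle .
\end{equation}
Grothendieck's inequality states that, for any real matrix $S$ and any vectors of norm at most $1$, the right side is at most $K_G\max x^TSy$, where $x,y$ range over $\{\pm1\}^V$. Here $K_G<2$ by \cite{Kri}. Finally, $x^TSy$ is a sum of four terms of the form $\pm(e(A,B)-e(B,A))$, each at most $disc(D)$.
\end{proof}

\section{Even Cycles}\label{evensec}

We now prove Theorem \ref{vector}. We start from the closed walks of length $2k$ in the underlying graph and prescribe the directions of their edges one at a time, as is done for dense graphs in \cite[Proposition 5.1]{AGH}. The error at each step will be controlled by $vb(D)$, provided that no vertex lies on too many closed walks. Two lemmas about unoriented graphs arrange this. Both retain \emph{all} the edges between two vertex sets. This matters, because the vector bias can increase when an arbitrary set of edges is deleted.

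We use the same letter for a graph $G$ and its adjacency matrix. Thus $G^{\ell}(v,v)$ counts closed walks of length $\ell$ from $v$, and $G^2(v,v)$ is the degree $d_G(v)$. For disjoint sets $X,Y$, let $\bar e(X,Y)$ be the number of edges between them.

The first lemma is a variant of the regularisation of Erd\H os and Simonovits \cite{ES}.

\begin{lemma}\label{degrees}
Let $K=2\cdot16^k$. Every graph with $n$ vertices and $e\ge1$ edges has disjoint non-empty vertex sets $X,Y$ such that, with $m=\bar e(X,Y)$:
\begin{itemize}
\item[$(i)$] $m\ge\frac e4\big(|X||Y|/n^2\big)^{1/2k}$;
\item[$(ii)$] each vertex of $X$ has at most $Km/|X|$ neighbours in $Y$, and each vertex of $Y$ has at most $Km/|Y|$ neighbours in $X$.
\end{itemize}
\end{lemma}

The second lemma bounds the number of closed walks at every vertex. It allows a vertex to carry more than its share of them, but only to the extent that the total number exceeds its minimum possible order. The exponent $2k-3$ is the one that will appear in the error term.

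\begin{lemma}\label{walks}
Let $k\ge2$, and let $G_0$ be a bipartite graph with parts $X,Y$ and $m\ge1$ edges. Define $\lambda,\nu>0$ by
\[
\lambda=\frac{m}{\sqrt{|X||Y|}},\qquad m\nu^{2k-2}=\Big(\frac\lambda2\Big)^{2k}.
\]
Then there are an induced subgraph $G$ of $G_0$ and a number $\mu\ge2\nu$ such that
\begin{equation}\label{total}
\tr G^{2k}=m\nu\,(\mu/2)^{2k-3}
\end{equation}
and
\begin{equation}\label{local}
G^{2j}(v,v)\le d_G(v)\,\mu^{2j-2}\qquad\text{for all $v\in V(G)$ and $1\le j\le k$.}
\end{equation}
\end{lemma}

We first deduce the theorem. Splitting a closed $2k$-walk into an edge and two walks of lengths $k-1$ and $k$, and comparing the numbers of closed walks of different lengths by convexity, are ideas from Janzer's work on cycles without conflicts \cite{Jan}.

\begin{proof}[Proof of Theorem \ref{vector}]
Apply Lemma \ref{degrees} to the underlying graph of $D$, and let $G_0$ consist of all its edges between $X$ and $Y$. Apply Lemma \ref{walks} to $G_0$, and put $T=\tr G^{2k}$. Let $\Delta_X=Km/|X|$ and $\Delta_Y=Km/|Y|$, so that $\sqrt{\Delta_X\Delta_Y}=K\lambda$. By symmetry we may assume that $\Delta_X\ge\Delta_Y$. All errors will be expressed in terms of
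\[
\delta=\frac{K\lambda\cdot vb(D)}{m\nu}.
\]

\medskip\noindent\textit{The sizes of $\delta$ and $T$.}
Put $s=|X||Y|/n^2\le1$ and $p'=m/(|X||Y|)=\lambda^2/m$. Lemma \ref{degrees}$(i)$ gives $m\ge es^{1/2k}/4$ and $p'\ge ps^{-(2k-1)/2k}/4$. Hence
\[
m\,(p')^{1/(2k-2)}\ge\tfrac18\,e\,p^{1/(2k-2)}s^{-\frac1{2k(2k-2)}}\ge\tfrac18\,e\,p^{1/(2k-2)} .
\]
Also $\nu=\lambda(p'/4^k)^{1/(2k-2)}\ge\lambda(p')^{1/(2k-2)}/4$, and $\lambda=m/(n\sqrt s)\ge e/4n$. By the hypothesis on $vb(D)$, and by \eqref{total} with $\mu\ge2\nu$, it follows that
\begin{equation}\label{sizes}
\delta\le32K\ep_0,\qquad T\ge(\lambda/2)^{2k}\ge(e/8n)^{2k}.
\end{equation}

\medskip\noindent\textit{Orienting the edges.}
Let $N$ be the adjacency matrix of the orientation that $D$ gives to $G$, so that $G=N+N^T$. Let $H$ be an orientation of the cycle with vertices $1,\dots,2k$ in cyclic order. Put $N_i=N$ if the edge between $i$ and $i+1$ (modulo $2k$) is directed towards $i+1$, and $N_i=N^T$ otherwise. Define
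\[
t_i=\tr\big(N_1\cdots N_i\,G^{2k-i}\big),\qquad 0\le i\le 2k .
\]
Then $t_0=T$, while $t_{2k}$ counts the homomorphisms from $H$ to $D$ that use only edges of $G$.

Fix $i\ge1$. The product $G^{2k-i}N_1\cdots N_{i-1}$ has $2k-1$ factors. Write it as $PQ$, where $P$ is the product of the first $k$ factors and $Q$ is the product of the last $k-1$. Let $g_v$ be row $v$ of $P$, and let $f_u$ be column $u$ of $Q$. By cyclic invariance of the trace,
\begin{equation}\label{step}
t_{i-1}-3t_i=\tr\big((G-3N_i)PQ\big)=\sum_{u,v\in V(G)}(G-3N_i)_{uv}\langle f_u,g_v\rangle .
\end{equation}
Entrywise, $0\le P\le G^k$ and $0\le Q\le G^{k-1}$. So the vectors are non-negative, and by \eqref{local}
\[
\|f_u\|^2\le G^{2k-2}(u,u)\le d_G(u)\mu^{2k-4},\qquad
\|g_v\|^2\le G^{2k}(v,v)\le d_G(v)\mu^{2k-2}.
\]

Let $X'=X\cap V(G)$ and $Y'=Y\cap V(G)$. Only pairs $(u,v)$ in $X'\times Y'$ or in $Y'\times X'$ contribute to \eqref{step}. As $G$ contains every edge between $X'$ and $Y'$, on these pairs the matrix $G-3N_i$ agrees with $W$ if $N_i=N^T$, and with $W^T$ if $N_i=N$. To bound the sum over $X'\times Y'$, replace $f_u$ by $0$ for $u\notin X'$ and $g_v$ by $0$ for $v\notin Y'$. After rescaling, the definition of $vb(D)$ shows that this sum is at most $vb(D)\sqrt{\Delta_X\Delta_Y}\,\mu^{2k-3}$. The same bound holds for $Y'\times X'$. By \eqref{total},
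\[
t_{i-1}-3t_i\le2\delta m\nu\mu^{2k-3}=4^{k-1}\delta T .
\]
Applying this for $i=1,\dots,2k$ yields
\begin{equation}\label{homs}
t_{2k}\ge(9^{-k}-4^k\delta)\,T .
\end{equation}

\medskip\noindent\textit{Walks with a repeated vertex.}
We first show that
\begin{equation}\label{star}
m\le2\,vb(D)\sqrt{\Delta_Y}.
\end{equation}
In the definition of $vb(D)$ take $I=X$. For $u\in X$ let $f_u$ be the corresponding standard basis vector. For $v\in Y$ let $g_v$ be $\Delta_Y^{-1/2}$ times the indicator vector of $\Gamma^-(v)\cap X$. Let all other vectors be $0$. Then $\langle f_u,g_v\rangle=\Delta_Y^{-1/2}$ and $W_{uv}=1$ when $\vec{uv}$ is an arc from $X$ to $Y$, and the inner product is $0$ otherwise. Thus $e(X,Y)\le vb(D)\sqrt{\Delta_Y}$. Using $\Gamma^+$ and $W^T$ gives the same bound for $e(Y,X)$, which proves \eqref{star}.

It follows that $\sqrt{\Delta_X}=K\lambda/\sqrt{\Delta_Y}\le2\delta\nu$. So every degree in $G$ is at most $4\delta^2\nu^2\le2\delta^2\nu\mu$.

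Since $G$ is bipartite, a closed walk of length $2k$ can repeat a vertex only at two positions of the same parity. There are fewer than $k^2$ such pairs of positions. If the positions differ by $2j$, where $1\le j\le k-1$, then by \eqref{local} and \eqref{total} the number of these walks is
\begin{align*}
\sum_v G^{2j}(v,v)\,G^{2k-2j}(v,v)&\le\mu^{2k-4}\sum_v d_G(v)^2\\
&\le\mu^{2k-4}\cdot2m\cdot2\delta^2\nu\mu\le4^k\delta^2T .
\end{align*}
Together with \eqref{homs}, this shows that there are at least $(9^{-k}-4^k\delta-k^24^k\delta^2)T$ injective homomorphisms from $H$ to $D$. By \eqref{sizes}, this number is at least $\frac12(e/24n)^{2k}$ when $\ep_0$ is small enough in terms of $k$. Each copy of $H$ accounts for at most $4k$ of them, and the theorem follows.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{degrees}]
Choose disjoint non-empty sets $X_0,Y_0$ that maximise $\bar e(X_0,Y_0)/(|X_0||Y_0|)^{1/2k}$, and put $m_0=\bar e(X_0,Y_0)$. Some cut contains at least half of the edges, so
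\[
m_0\ge\frac e2\Big(\frac{|X_0||Y_0|}{n^2}\Big)^{1/2k}.
\]
Let $X_1$ be the set of vertices of $X_0$ with more than $16^km_0/|X_0|$ neighbours in $Y_0$. Then $|X_1|\le16^{-k}|X_0|$, and maximality gives $\bar e(X_1,Y_0)\le m_0/4$. Define $Y_1\ssq Y_0$ in the same way, so that $\bar e(X_0,Y_1)\le m_0/4$. The sets $X=X_0\setminus X_1$ and $Y=Y_0\setminus Y_1$ have $m\ge m_0/2$ edges between them. Since $|X|\le|X_0|$ and $|Y|\le|Y_0|$, both $(i)$ and $(ii)$ follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{walks}]
For an induced subgraph $G$ of $G_0$ with at least one edge, define $\mu(G)$ by \eqref{total}, and put
\[
\Phi(G)=\frac{2\nu}{\mu(G)}=\Big(\frac{(\lambda/2)^{2k}}{\tr G^{2k}}\Big)^{1/(2k-3)} .
\]
Testing $G$ on the indicator vectors of its two parts shows that its spectral radius is at least $e(G)/\sqrt{|X||Y|}$. Therefore
\begin{equation}\label{phi}
\Phi(G)\le1\qquad\text{whenever } e(G)\ge m/2 .
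\end{equation}

Start with $G=G_0$. As long as some vertex $v$ satisfies
\[
G^{2k}(v,v)>d_G(v)\,\mu(G)^{2k-2},
\]
delete one such vertex. We claim that throughout this process
\begin{equation}\label{invariant}
\frac{4\,(m-e(G))}{m}\le\Phi(G)\le1 .
\end{equation}
This holds at the start, by \eqref{phi}. Suppose that it holds for $G$, so that $e(G)\ge3m/4$, and that we pass to $G'=G-v$. Put
\[
x=\frac{d_G(v)\,\mu(G)^{2k-2}}{\tr G^{2k}}=\frac{4^{k-1}d_G(v)}{m\,\Phi(G)} .
\]
The deletion destroys all closed walks starting at $v$, so $\tr (G')^{2k}<(1-x)\tr G^{2k}$. In particular $x<1$, which gives $d_G(v)<m/4$. Hence $e(G')\ge m/2$, and $\Phi(G')\le1$ by \eqref{phi}. Moreover, since $4^{k-1}\ge4(2k-3)$,
\[
\Phi(G')\ge\Phi(G)(1-x)^{-1/(2k-3)}\ge\Phi(G)\Big(1+\frac{x}{2k-3}\Big)\ge\Phi(G)+\frac{4d_G(v)}m .
\]
This proves \eqref{invariant} for $G'$.

Let $G$ be the final graph and $\mu=\mu(G)$. Then $\mu\ge2\nu$ by \eqref{invariant}, and \eqref{local} holds for $j=k$ because the process has stopped. For smaller $j$ we may assume that $d_G(v)>0$. Take an orthonormal basis of eigenvectors $\psi_i$ of $G$, with eigenvalues $\theta_i$. The weights $w_i=\theta_i^2\psi_i(v)^2/d_G(v)$ add up to $1$, so Jensen's inequality gives
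\[
\frac{G^{2j}(v,v)}{d_G(v)}=\sum_iw_i\theta_i^{2j-2}\le\Big(\sum_iw_i\theta_i^{2k-2}\Big)^{\frac{j-1}{k-1}}\le\mu^{2j-2}.\qedhere
\]
\end{proof}

\section{Examples}\label{exsec}

We begin with Theorems \ref{even} and \ref{disc}, for which we use the construction of \cite[Sections 4 and 7]{AGH}. Let $k\in\{2,3,5\}$ and let $q$ be a prime power. There is a $(q+1)$-regular graph of girth $2k+2$ on $m=2(q^k+\dots+q+1)$ vertices, namely the incidence graph of a projective plane, a generalised quadrangle or a generalised hexagon (see \cite{Ben}). Orient it uniformly at random to obtain $D'$. Let $D$ be the $l$-blow-up of $D'$, in which each vertex becomes a set of $l$ vertices and each arc becomes all $l^2$ arcs from the first set to the second. As $q$ and $l$ vary, these graphs realise all pairs $(n,e)$ with $n^{1+1/k}\le e\le n^2/2$, up to constant factors.

\begin{proposition}\label{polygon}
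The oriented graph $D$ has no directed $2k$-cycle. With positive probability,
\[
bias(D)=O\big(e\,p^{1/(k-1)}\big)\qquad\text{and}\qquad disc(D)=O\big(e\,p^{1/(2k-2)}\big).
\]
\end{proposition}

\begin{proof}
A directed $2k$-cycle in $D$ would project to a closed directed walk in $D'$. Such a walk contains a cycle of length between $3$ and $2k$, contrary to the girth.

We have $e=m(q+1)l^2/2$ and $p=\Theta(q^{1-k})$. The bound on the bias is due to Amini, Griffiths and Huc: Lemmas 4.1 and 4.2 of \cite{AGH} show that the $l$-blow-up of a random orientation of any $m$-vertex graph has bias $O(ml^2)$, with probability tending to $1$ as $m\to\infty$. Here $ml^2=O(e/q)$, as required. (For bounded $q$ both assertions are trivial.)

For fixed $A,B\ssq V(D')$, the difference $e(A,B)-e(B,A)$ is a sum of at most $e(D')$ independent random signs. By Hoeffding's inequality it exceeds $2\sqrt{m\,e(D')}$ with probability at most $\exp(-2m)$. There are $4^m$ pairs $A,B$, so $disc(D')=O(m\sqrt q)$ with probability tending to $1$. In $D$, the difference $e(A,B)-e(B,A)$ is bilinear in the proportions of the $l$-sets that belong to $A$ and to $B$. It is therefore maximised with all proportions equal to $0$ or $1$. Hence $disc(D)=l^2disc(D')=O(e/\sqrt q)$.
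\end{proof}

Next we show that the constant in Theorem \ref{four} is optimal.

\begin{proposition}\label{circ}
Let $n=4d+1$, and let $D$ have vertex set $\mathbb Z_n$ and an arc from $x$ to $x+j$ for all $x$ and $1\le j\le d$. Then $D$ has no directed four-cycle, $e/n=d$, and $ow(D)\le d^2/2+O(d)$.
\end{proposition}

\begin{proof}
Four steps advance by between $4$ and $4d$, so there is no directed four-cycle. Suppose that $e(B,A)=0$ and $e(A,B)>0$. We may assume that every vertex of $A$ is the tail, and every vertex of $B$ the head, of an arc from $A$ to $B$. View these arcs as closed intervals of length at most $d$ on a circle of length $n$, and let $U$ be their union.

Let $b\in B$, and let $a$ be the first vertex of $A$ strictly after $b$. The distance from $b$ forward to $a$ is at least $d+1$, so no interval starts at any of $a-d,\dots,a-1$. Thus $a-\frac12\notin U$. It follows that the components of $U$ are intervals in which no vertex of $B$ strictly precedes a vertex of $A$. Each component begins in $A$ and ends in $B$, so it is followed by a gap of length at least $d+1$. If there are $r$ components, of lengths $s_1\le\dots\le s_r$, then $\sum_i s_i\le(4-r)d$. In particular $r\le3$.

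In a component of length $s$, all the intervals contain its last vertex of $A$. So at most $1+\min\{j,(s-j)_+\}$ of them have length $j$, where $y_+=\max\{y,0\}$. Their total number is at most $h(s)+O(d)$, where
\[
h(s)=\int_0^d\min\{t,(s-t)_+\}\,dt .
\]
The function $h$ is non-decreasing and bounded by $d^2/2$. For $0\le s\le d$ it satisfies $h(s)=s^2/4$ and $h(2d-s)=d^2/2-s^2/4$. Hence $\sum_ih(s_i)$ is at most $d^2/2$ if $r=1$, at most $h(s_1)+h(2d-s_1)=d^2/2$ if $r=2$, and at most $d^2/4$ if $r=3$.
\end{proof}

The last example concerns Theorem \ref{owlong}. It uses a sparse set of arcs to prevent large one-way subgraphs from being combined.

\begin{proposition}\label{acyclic}
For every $m\ge1$ there are arbitrarily large acyclic oriented graphs $D$ with $1/4m\le p\le1/2m$ and $ow(D)\le8e^2/n^2$.
\end{proposition}

\begin{proof}
Fix $m$ and let $l$ be large. There is a bipartite graph $F$, with parts of size $l$ and $O(l^{3/2})$ edges, in which any two sets of at least $l/m$ vertices on opposite sides are joined by an edge. Indeed, the random bipartite graph with edge probability $l^{-1/2}$ fails the last condition with probability at most $4^l\exp(-l^{3/2}/m^2)=o(1)$.

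Take disjoint sets $X_1,Y_1,\dots,X_m,Y_m$ of size $l$. Include all arcs from $X_i$ to $Y_i$, and for each $i<j$ include a copy of $F$ directed from $Y_i$ to $X_j$. All arcs go forward in the listed order, so $D$ is acyclic. We have $n=2ml$ and $ml^2\le e\le(1+o(1))ml^2$. This gives the bounds on $p$, and $e^2/n^2\ge l^2/4$.

Suppose that $e(B,A)=0$. By the choice of $F$, at most one index $i$ has both $|A\cap X_i|\ge l/m$ and $|B\cap Y_i|\ge l/m$. So, for large $l$,
\[
e(A,B)\le l^2+(m-1)\frac{l^2}{m}+o(l^2)\le2l^2\le\frac{8e^2}{n^2}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{concsec}

Whether \eqref{conj} itself forces a directed $2k$-cycle remains open for $k\ge3$. The logarithm in Theorem \ref{even} enters at just one point, the sum over $j$ in the proof of Lemma \ref{round}. Theorem \ref{vector} is tight for $k=2,3,5$, by Lemma \ref{groth} and Proposition \ref{polygon}. We also note that $p^{1/(k-1)}=O\big(p^{1/(\ell-1)}/\log^2(1/p)\big)$ for every fixed $\ell>k$. So \eqref{conj}, with $\ep$ small in terms of $\ell$, does force a directed cycle of length $2\ell$.

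Amini, Griffiths and Huc also ask for an eigenvalue condition that forces a directed four-cycle. The right side of \eqref{skew} is at most $n\|S\|$, where $\|S\|$ is the largest modulus of an eigenvalue of $S=M-M^T$. Theorem \ref{vector} therefore shows that
\[
\|S\|\le\ep_0\,\frac en\,p^{1/(2k-2)}
\]
forces every orientation of the $2k$-cycle. For four-cycles this condition reads $\|S\|\le\ep_0\,e^{3/2}/n^2$.

Finally, the examples of Proposition \ref{circ} have density close to $1/4$. It would be interesting to know whether the constant $1/2$ in Theorem \ref{four} remains optimal as $p\to0$.

\end{document}
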